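\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\remark}{\vskip.15cm\noindent\textit{Remark.} }

\title{Differential graded algebras \\ and a complete Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

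\begin{document}

\maketitle

\begin{abstract}
We extend the binary Darboux transformation of bidifferential calculus to
arbitrary differential graded algebras. A single formula then covers Lax systems
of any degree in a spectral variable, which may be non-isospectral, an operator,
or a function on an algebraic curve. We also prove the converse: over a division
ring, every rational Darboux matrix, for any seed, arises from essentially unique data.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $(\cE,\delta)$ be a \emph{differential graded algebra} (DGA) over $\C$, i.e.\
a unital graded associative algebra $\cE=\bigoplus_{r\geq0}\cE^r$ with a graded
derivation $\delta$ of degree one such that $\delta^2=0$. We write $\cR=\cE^0$.
An $m\times m$ matrix $A$ of 1-forms is \emph{flat} if
\begin{equation}
   F(A):=\delta A-A\,A=0 \; . \label{flat}
\end{equation}
If $\cE$ consists of polynomials in a spectral variable $z$, then (\ref{flat}) is a
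system of equations for the coefficients of $A$, with Lax system $\delta\psi=A\psi$.
Bidifferential calculus is the case $\delta=\bd-z\,\d$, where $z$ is central and
constant and $A$ does not depend on $z$. For this case, Dimakis and
M\"uller-Hoissen \cite{DMH08} obtained a Darboux transformation, a binary Darboux
transformation and a linearization theorem, each valid for all equations of the class
at once. The binary transformation was developed further in
\cite{DMH13,CDMH16,DMH18} (see \cite{MH24,MHY26} for recent applications).
In \cite{DMH08} this universality was attributed to the linearity in $z$, and the case
$\delta=\sum_k z^k\d_k$ was set aside.

We show that the linearity is not needed, and that the resulting method is complete.
\begin{itemize}
\item There is a Darboux transformation in every DGA (theorem~\ref{thm:general}).
For Lax systems polynomial in $z$ it gives a closed solution formula
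(theorem~\ref{thm:bDT}). The degree and the number of independent variables are
arbitrary, and $z$ need be neither constant nor central.
\item If the coefficients lie in a division ring, then the rational Darboux matrices of
any seed, up to gauge transformations, correspond one-to-one to the minimal data of this
transformation, up to changes of bases (theorem~\ref{thm:complete}). A converse for general DGAs is
theorem~\ref{thm:converse}.
\item The only nonlinear equations among those for the data do not involve the seed.
For holomorphic vector fields we find their general local solution, away from
degenerate values of $z$ (proposition~\ref{prop:Kerr}).
\end{itemize}

Other special cases of the forward direction are known. The closest is Sakhnovich's
generalized B\"acklund-Darboux transformation (GBDT) for ordinary differential systems
rational in $z$ \cite{Sakh10}, which has non-isospectral variants \cite{Sakh96,Sakh20}.
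For $z=\pa_x$ see \cite{MS91,OS93}, and for twisted derivations \cite{LN10}.
Related operator methods go back to \cite{March88}. Concerning the converse,
Cie\'sli\'nski \cite{Cies09} related the standard forms of Darboux matrices to each other
and to realization theory, and first order monic Darboux matrices were studied in
\cite{LW24}. Our proofs borrow two ideas. One is the monad, as used in \cite{Horr64,ADHM78}.
The other is the description of a rational matrix function by its null-pole data and a
Sylvester equation \cite{BGR90} (see \cite{CDSK14} for minimal fractions of matrix
differential operators). In particular, for $\delta=0$ and complex coefficients,
theorem~\ref{thm:complete} reduces to results in \cite{BGR90}.

Section~\ref{sec:dress} fixes the setting. The results are derived in
section~\ref{sec:sgt} and applied in section~\ref{sec:examples}.
Section~\ref{sec:final} comments on their scope.

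\section{Dressing differential graded algebras}
\label{sec:dress}
We fix a second DGA $\hat\cE\supset\cE$, with $\hat\cR=\hat\cE^0$, in which inverses are
taken. A matrix over $\hat\cE$ is called \emph{regular} if its entries lie in $\cE$, and
$f\equiv g$ means that $f-g$ is regular. This relation is preserved by $\delta$ and by
multiplication with regular matrices.

Let $A$ be regular. An invertible $m\times m$ matrix $G$ over $\hat\cR$ is a
\emph{Darboux matrix} for $A$ if $A'=(\delta G+GA)\,G^{-1}$ is again regular. With $H=G^{-1}$,
\begin{equation}
   \delta G=A'G-GA \, , \qquad \delta H=AH-HA' \; . \label{Darb}
\end{equation}
Applying $\delta$ once more gives $F(A')=G\,F(A)\,G^{-1}$. Hence $A'$ solves (\ref{flat})
if $A$ does, and $\psi\mapsto G\psi$ relates the two Lax systems. For $g\in GL_m(\cR)$, the matrix
$gG$ is also a Darboux matrix. It only changes $A'$ by a gauge transformation, and we call it
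\emph{equivalent} to $G$.

A pair $(\theta,p)$ of regular matrices is \emph{right coprime} if $u\theta+vp=I$ for some
regular $u,v$. A pair $(q,\eta)$ is \emph{left coprime} if $\eta u+qv=I$ for some regular $u,v$.
If $p$ and $q$ are invertible over $\hat\cR$, these conditions yield the respective
\emph{cancellation rules}
\begin{equation}
   \theta f\equiv0\equiv pf \;\Rightarrow\; f\equiv0 \, , \qquad\quad
   f\eta\equiv0\equiv fq \;\Rightarrow\; f\equiv0 \, , \label{cancel}
\end{equation}
for matrices $f$ over $\hat\cE$. In particular, for regular $g$, $\theta p^{-1}g\equiv0$ implies
$p^{-1}g\equiv0$, and $gq^{-1}\eta\equiv0$ implies $gq^{-1}\equiv0$.

We call $\cE$ a \emph{polynomial DGA} if there are a graded unital subalgebra $\Omega$ and an
element $z\in\cR$ such that every element of $\cE$ is uniquely a finite sum
$\sum_{k\geq0}\omega_kz^k$ with $\omega_k\in\Omega$, and
\begin{equation}
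   z\,\omega=\sigma(\omega)\,z+D(\omega) \qquad (\omega\in\Omega) \, , \label{Ore}
\end{equation}
with an automorphism $\sigma$ of the graded algebra $\Omega$ and a map $D:\Omega\to\Omega$.
So $\cE$ is an Ore extension \cite{Ore33}. We write $\cA=\Omega^0$, call matrices over $\Omega$
\emph{$z$-free}, and let $\deg$ be the degree in $z$. We require $\deg\delta\omega$ to be bounded
on $\Omega$, and denote by $N$ a bound for it on $\cA$. There is no condition on $\delta z$.
In this case $\hat\cE$ is the algebra of formal Laurent series in $z^{-1}$.\footnote{$\delta$ extends
termwise, with $\delta z^{-1}=-z^{-1}(\delta z)z^{-1}$, and is continuous because of the degree
bound. The Leibniz rule for $\delta(gf)$ holds for polynomial $g$, hence for $g=z^{-1}$, and
by continuity for all $g$. Then $\delta^2$ is a continuous derivation that annihilates $\Omega$
and $z$, so it vanishes.}

For $z$-free square matrices $\Delta$ and $\Gamma$ over $\cA$, the matrices $p=z-\Delta$ and $q=z-\Gamma$ are
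invertible over $\hat\cR$. Regular matrices of suitable size can be divided by them,
\begin{equation}
   f=[f]_\Delta+f'\,p \, , \qquad f={}_\Gamma[f]+q\,f'' \, , \label{division}
\end{equation}
with unique regular quotients $f',f''$ and $z$-free remainders. If $z$ is central and
$f=\sum_kf_kz^k$, then $[f]_\Delta=\sum_kf_k\Delta^k$ and ${}_\Gamma[f]=\sum_k\Gamma^kf_k$.

\section{Solution generating techniques and their completeness}
\label{sec:sgt}

\subsection{Darboux transformation in an arbitrary DGA}
\label{subsec:general}
Consider regular matrices of 0-forms $p$ ($n\times n$), $q$ ($\tn\times\tn$), $\theta$ ($m\times n$),
$\eta$ ($\tn\times m$) and $X,\tX$ ($\tn\times n$), with $p,q$ invertible over $\hat\cR$. We impose
\begin{gather}
   \delta p=p\la+\mu p \, , \qquad \delta\theta=A\theta+\theta\la+\nu p \, , \label{lin} \\
   \delta q=\kappa q+q\tmu \, , \qquad \delta\eta=-\eta A+\kappa\eta+q\tnu \, , \label{adj} \\
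   \tX p-qX=\eta\,\theta \, , \label{Sylv} \\
   \delta X=X\la-\tmu X-\tnu\theta+\tau p \, , \label{pot}
\end{gather}
with regular matrices of 1-forms $\la,\kappa,\mu,\tmu,\nu,\tnu,\tau$. A solution of this system
will be called \emph{Darboux data} for $A$. The data are \emph{minimal} if $(\theta,p)$ is right
coprime and $(q,\eta)$ is left coprime. Let
\begin{equation}
   \alpha=\begin{pmatrix}\theta\\p\\X\end{pmatrix} , \qquad
   \beta=(-\eta,\;\tX,\;-q) \, , \qquad
   \bA=\begin{pmatrix}A&\nu&0\\0&\mu&0\\-\tnu&\tau&-\tmu\end{pmatrix} .
\end{equation}
Then (\ref{Sylv}) reads $\beta\alpha=0$. By (\ref{lin}) and (\ref{adj}), only the last block $E$ of
$\delta\alpha-\bA\alpha-\alpha\la$ and the middle block $\tilde E$ of
$\delta\beta-\kappa\beta+\beta\bA$ can be different from zero. They are
\begin{equation}
   E=\delta X-X\la+\tmu X+\tnu\theta-\tau p \, , \qquad
   \tilde E=\delta\tX-\kappa\tX+\tX\mu-\eta\nu-q\tau \; .
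\end{equation}
Applying $\delta$ to $\beta\alpha=0$ yields
\begin{equation}
   \tilde E\,p=q\,E \; . \label{EE}
\end{equation}
Thus (\ref{pot}), which is $E=0$, is equivalent to $\tilde E=0$, and hence to
\begin{equation}
   \delta\beta=\kappa\beta-\beta\bA \; . \label{dbeta}
\end{equation}

A \emph{frame} is a pair of regular matrices, $\iota$ with $m$ columns and $\pi$ with $m$ rows,
such that
\begin{equation}
   \beta\iota=0 \, , \qquad \pi\alpha=0 \, , \qquad \pi\iota=I \, , \qquad
   \iota\pi+\alpha a+b\beta=I \, , \label{frame}
\end{equation}
for some regular $a,b$. We denote their blocks by $\iota_j$ and $\pi_j$, $j=1,2,3$.
If regularity is dropped, (\ref{Sylv}) shows that (\ref{frame}) is solved by
\begin{equation}
   \hat\iota=\begin{pmatrix}I\\0\\-q^{-1}\eta\end{pmatrix} , \quad
   \hat\pi=(I,\;-\theta p^{-1},\;0) \, , \quad
   \hat a=(0,\;p^{-1},\;0) \, , \quad
   \hat b=\begin{pmatrix}0\\0\\-q^{-1}\end{pmatrix} . \label{hatframe}
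\end{equation}
The two solutions are compared by
\begin{equation}
   G=\pi\hat\iota=\pi_1-\pi_3\,q^{-1}\eta \, , \qquad
   H=\hat\pi\iota=\iota_1-\theta p^{-1}\iota_2 \; . \label{GH}
\end{equation}
Inserting the last relation of (\ref{frame}) into $\hat\pi\hat\iota=I$ gives $HG=I$. Its hatted
version gives
\begin{equation}
   \pi=G\hat\pi-\pi_3\,q^{-1}\beta \, , \label{pi}
\end{equation}
and therefore $GH=\pi\iota=I$. From (\ref{lin}) we obtain
\begin{equation}
   \delta(\theta p^{-1})=A\theta p^{-1}+\nu-\theta p^{-1}\mu \, , \qquad \mbox{i.e.} \qquad
   \delta\hat\pi+\hat\pi\bA=A\hat\pi \; . \label{dpi}
\end{equation}
By (\ref{dbeta}), $\beta(\bA\iota-\delta\iota)=\kappa\beta\iota-\delta(\beta\iota)=0$.
Now (\ref{pi}) and (\ref{dpi}) imply
\begin{equation}
   \pi(\bA\iota-\delta\iota)=G\,\hat\pi(\bA\iota-\delta\iota)=G\,(AH-\delta H) \; .
\end{equation}
The left hand side is regular. Comparison with (\ref{Darb}) proves the following result.

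\begin{theorem}
\label{thm:general}
Given Darboux data for $A$ and a frame, $G$ in (\ref{GH}) is a Darboux matrix with inverse $H$, and
\begin{equation}
   A'=\pi\,(\bA\,\iota-\delta\iota) \; . \label{A'}
\end{equation}
In particular, $A'$ is flat if $A$ is flat.
\end{theorem}

If $X$ and $\tX$ are in $GL_n(\cR)$, a frame is given by
\begin{equation}
   \iota=\begin{pmatrix}I\\\tX^{-1}\eta\\0\end{pmatrix} , \quad
   \pi=(I,\;0,\;-\theta X^{-1}) \, , \quad
   a=(0,\;0,\;X^{-1}) \, , \quad
   b=\begin{pmatrix}0\\\tX^{-1}\\0\end{pmatrix} . \label{stdframe}
\end{equation}
In this case the theorem yields
\begin{gather}
   G=I+\theta X^{-1}q^{-1}\eta \, , \qquad G^{-1}=I-\theta p^{-1}\tX^{-1}\eta \, , \label{G-bDT} \\
   A'=A+\nu\,\tX^{-1}\eta+\theta X^{-1}\tnu-\theta X^{-1}\tau\,\tX^{-1}\eta \; . \label{A-bDT}
\end{gather}

\subsection{The converse}
\label{subsec:converse}
A \emph{coprime realization} of a matrix over $\hat\cR$ is an expression $f_++c\,q^{-1}\eta$ for it,
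with regular $f_+,c,q,\eta$, such that $(c,q)$ is right coprime and $(q,\eta)$ is left coprime.
Let $G$ be a Darboux matrix for $A$, and suppose that we have coprime realizations
\begin{equation}
   G=G_++c\,q^{-1}\eta \, , \qquad H=G^{-1}=H_+-\theta p^{-1}e \; . \label{realizations}
\end{equation}
We set $U=cq^{-1}$ and $W=p^{-1}e$, and recover all equations of section~\ref{subsec:general}.
Below, $u$ and $v$ are regular and are chosen anew in each step.

From $\eta u+qv=I$ we get $U\equiv Gu$. Hence (\ref{Darb}) gives
$\delta U-A'U\equiv G(\delta u-Au)$, so that
\begin{equation}
   \delta U\equiv A'U-U\kappa \, , \label{dU}
\end{equation}
with $\kappa=\eta(Au-\delta u)$. Using this in $\delta(Uq)\equiv0$ and in the first of equations
(\ref{Darb}), we find
\begin{equation}
   U(\delta q-\kappa q)\equiv0 \, , \qquad U(\delta\eta+\eta A-\kappa\eta)\equiv0 \; .
\end{equation}
By cancellation, (\ref{adj}) holds with regular $\tmu,\tnu$.
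Similarly, $u\theta+vp=I$ gives $W\equiv-uH$ and
\begin{equation}
   \delta W\equiv-WA'-\la W \, , \label{dW}
\end{equation}
with $\la=-(\delta u+uA)\theta$. Then $\delta(pW)\equiv0$ and the second of equations (\ref{Darb})
lead to $(\delta p-p\la)W\equiv0$ and $(\delta\theta-A\theta-\theta\la)W\equiv0$.
So (\ref{lin}) holds with regular $\mu,\nu$.

Next, $eu+pv=I$ implies $\theta p^{-1}=(H_+-H)u+\theta v$, and thus
\begin{equation}
   G\theta p^{-1}\equiv U\tX \, , \label{UX}
\end{equation}
with $\tX=\eta(H_+u+\theta v)$. Let $\pi_2=U\tX-G\theta p^{-1}$, which is regular. Then
\begin{equation}
   U(\tX p-\eta\theta)=\pi_2\,p+G_+\theta \; . \label{pi2}
\end{equation}
By cancellation, $X=q^{-1}(\tX p-\eta\theta)$ is regular, and this is (\ref{Sylv}).
We apply $\delta-A'$ to (\ref{UX}). Using (\ref{Darb}), (\ref{dpi}) and (\ref{dU}), the result is
\begin{equation}
   U(\eta\nu-\tX\mu)\equiv G\nu-G\theta p^{-1}\mu\equiv U(\delta\tX-\kappa\tX) \; .
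\end{equation}
Hence $\tilde E=0$ for some regular $\tau$, and (\ref{pot}) follows from (\ref{EE}).

It remains to find a frame. We set $\pi=(G_+,\pi_2,-c)$, $\iota_1=H_+$, $\iota_2=e$ and
$\iota_3=q^{-1}(\tX e-\eta H_+)$. Then $\beta\iota=0$, and $\pi\alpha=0$ by (\ref{pi2}).
Moreover, (\ref{GH}) holds, hence also (\ref{pi}), and $\pi\iota=GH=I$. The last equation shows that
$c\,\iota_3$ is regular. Since $q\,\iota_3$ is regular too, so is $\iota_3$.
By coprimeness there are regular $a_0,b_0$ with $a_0\alpha=I$ and $\beta b_0=I$.
The matrix $K=(I-\iota\pi)(I-b_0\beta)$ satisfies $\beta K=0$ and $\pi K=0$, hence $\hat\pi K=0$
by (\ref{pi}). The hatted version of (\ref{frame}) gives $K=\alpha\hat aK$, and therefore
$K=\alpha a_0K$. This is the last relation of (\ref{frame}), with $a=a_0K$ and $b=(I-\iota\pi)b_0$.

\begin{theorem}
\label{thm:converse}
In any DGA, let $G$ be a Darboux matrix for $A$ such that $G$ and $G^{-1}$ have coprime
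realizations (\ref{realizations}). Then $(\theta,p,q,\eta)$ extend to minimal Darboux data with a
frame, for which theorem~\ref{thm:general} reproduces $G$.
\end{theorem}

The matrices $\kappa,\la,\tX$ entered only through (\ref{dU}), (\ref{dW}) and (\ref{UX}). We may therefore
change $\kappa$ and $\tX$ by $q\,f$, and $\la$ by $f\,p$, with any regular matrices $f$.

\remark
Let $A$ be flat. Applying $\delta$ to (\ref{lin}) shows that $\theta f\equiv0\equiv pf$ for
$f=(\delta\la+\la^2)p^{-1}$, and (\ref{adj}) can be treated in the same way. For minimal data we thus have
\begin{equation}
   (\delta\la+\la^2)\,p^{-1}\equiv0 \, , \qquad q^{-1}(\delta\kappa-\kappa^2)\equiv0 \; . \label{second}
\end{equation}
In bidifferential calculus these are the equations imposed on $\la$ and $\kappa$ in \cite{CDMH16}.
They are not needed as hypotheses in theorem~\ref{thm:general}.

\subsection{Binary Darboux transformation for polynomial Lax systems}
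\label{subsec:bDT}
Now let $\cE$ be a polynomial DGA. We choose $p=z-\Delta$, $q=z-\Gamma$ and $\tX=\sigma(X)$, with
$z$-free $\Delta,\Gamma,\theta,\eta,X,\la,\kappa$, and then speak of \emph{$z$-free data}.
In terms of (\ref{division}), the system (\ref{lin})--(\ref{pot}) becomes
\begin{gather}
   [\delta p-p\la]_\Delta=0 \, , \qquad {}_\Gamma[\delta q-\kappa q]=0 \, , \label{Riemann} \\
   [\delta\theta-A\theta]_\Delta=\theta\la \, , \qquad {}_\Gamma[\delta\eta+\eta A]=\kappa\eta \, , \label{plin} \\
   \Gamma X-\sigma(X)\Delta-D(X)=\eta\,\theta \, , \qquad
   [\delta X+\tmu X+\tnu\theta]_\Delta=X\la \; . \label{ppot}
\end{gather}
Here $\mu,\tmu,\nu,\tnu,\tau$ are the quotients in these five divisions, in the order of appearance.
Following \cite{CMHS15}, we call (\ref{Riemann}) the \emph{Riemann equations}. They do not contain
$A$. Once they are solved, (\ref{plin}) is linear in $\theta$ and $\eta$, and then (\ref{ppot}) is linear in $X$.

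If $X$ is invertible, (\ref{G-bDT}) has the form $G=I+\sum_{k\geq1}G_kz^{-k}$. We call such a
matrix \emph{normalized}. Then $\deg\delta G\leq\max\{N-1,\deg\delta z-2\}$ and
$A'-A=(\delta G+[G-I,A])\,G^{-1}$. This gives the degree bound in the next theorem.

\begin{theorem}
\label{thm:bDT}
Let $A$ be flat, and let $\Delta,\Gamma,\theta,\eta,\la,\kappa$ and an invertible $X$ solve
(\ref{Riemann})--(\ref{ppot}). Then
\begin{equation}
   A'=A+\nu\,\sigma(X)^{-1}\eta+\theta X^{-1}\tnu-\theta X^{-1}\tau\,\sigma(X)^{-1}\eta
\end{equation}
is flat, the Darboux matrix is $G=I+\theta X^{-1}(z-\Gamma)^{-1}\eta$, and
\begin{equation}
   \deg(A'-A)\leq\max\{N-1,\;\deg\delta z-2,\;\deg A-1\} \; . \label{degree}
\end{equation}
\end{theorem}

If $\deg\delta z\leq N+2$, the transformation thus acts on the solutions of (\ref{flat}) with
$\deg A\leq M$, for each $M\geq N$. If $\deg\delta z\leq N+1$, it also does so for $M=N-1$, and for $M\geq N$ it
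preserves the coefficient of $z^M$.

\remark
The second of equations (\ref{ppot}) is often redundant. With $\tau$ defined as a quotient, $E$ is
$z$-free. Then (\ref{EE}) forces $\tilde E=\sigma(E)$ and $\Gamma E-\sigma(E)\Delta-D(E)=0$.
If this homogeneous equation has no non-zero solution in $z$-free 1-forms, then $E=0$. This extends the
independence condition of \cite{DMH13}.

\subsection{Completeness}
\label{subsec:complete}
Let $\cE$ be a polynomial DGA for which $\cA$ is a division ring, e.g.\ a field of meromorphic
functions. Then $\cR$ is a left and right principal ideal domain \cite{Ore33}, so submodules of
finitely generated free modules are free. The division ring $\hat\cR$ contains the division ring of
fractions of $\cR$. Matrices over the latter are called \emph{rational}. We now admit $z$-free
data with $X$ of any size and rank.

\vskip.15cm\noindent\textit{Realizations.}
For a rational $m\times m$ matrix $f$, consider the right $\cR$-module
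$\mathcal{T}_f=(\cR^m+f\cR^m)/\cR^m$. Each column of $f$ becomes regular after right multiplication
by some non-zero polynomial. Hence $\mathcal{T}_f$ is finite-dimensional over $\cA$.
Each class contains exactly one column of negative degree. Let the columns of $U$ be these
representatives of a basis. Then $f\equiv U\eta$ and $Uz=c+U\Gamma$ with $z$-free
$\eta,c,\Gamma$, so $U=cq^{-1}$. Division by $q$ and linear independence show that
\begin{equation}
   Ug\equiv0 \mbox{ with regular } g \quad\Longrightarrow\quad g=qv \mbox{ with regular } v \; . \label{ann}
\end{equation}
Since $U\equiv fu$ for some regular $u$, we can apply this to $g=I-\eta u$. So $(q,\eta)$ is left
coprime. The rows of $c$ and $q$ generate a free module, with a basis given by the rows of a square
matrix $h$, invertible over $\hat\cR$. Writing $c=c'h$ and $q=q'h$, we have $Uq'=c'$. Hence $q'=qv$ by
(\ref{ann}), and $vh=I$. So $(c,q)$ is right coprime, and $f$ has a coprime realization with $z$-free
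$c,\Gamma,\eta$.

If $G$ is a rational Darboux matrix, we apply this to $G$ and $-G^{-1}$ and use
theorem~\ref{thm:converse}. As noted after that theorem, we may replace $\kappa,\tX,\la$ by their
remainders. Then (\ref{Sylv}) shows that $X$ is $z$-free and $\tX=\sigma(X)$. Thus $G$ comes from
minimal $z$-free data.

\vskip.15cm\noindent\textit{Frames.}
Conversely, let minimal $z$-free data be given, and let $a_0,b_0$ be regular with $a_0\alpha=I$ and
$\beta b_0=I$. Then
\begin{equation}
   \cR^{m+n+\tn}=\alpha\cR^n\oplus(\ker\beta\cap\ker a_0)\oplus b_0\cR^{\tn} \, ,
\end{equation}
and the middle summand is free of rank $m$. Let the columns of $\iota$ be a basis of it.
The matrix $(\alpha,\iota,b_0)$ is invertible over $\cR$. The block rows of its inverse are of the form
$a,\pi,\beta$, and (\ref{frame}) holds with $b=b_0$.
For any frame we have $\ker\beta=\iota\cR^m+\alpha\cR^n$, so $H\cR^m=\hat\pi(\ker\beta)$.
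This module does not depend on the frame. Hence neither does the equivalence class of $G$.

\vskip.15cm\noindent\textit{Uniqueness.}
For invertible matrices $S,T$ over $\cA$, the substitution
\begin{equation}
   \theta\mapsto\theta T , \quad p\mapsto\sigma(T)^{-1}p\,T , \quad
   \eta\mapsto\sigma(S)\,\eta \, , \quad q\mapsto\sigma(S)\,q\,S^{-1} , \quad X\mapsto SXT \label{subst}
\end{equation}
is a change of bases in the source and target of $\alpha$ and $\beta$. It maps $z$-free data to
$z$-free data and does not change the class of $G$. The new $\la$ and $\kappa$ are the remainders of
$T^{-1}(\la T+\delta T)$ and $(\sigma(S)\kappa+\delta\sigma(S))\,\sigma(S)^{-1}$, respectively.
We show that there is no further freedom in minimal data.

By minimality, $\tX=\eta u+qv$ with regular $u,v$. The block column $w$ with entries $u,I,v$ is
annihilated by $\beta$, so $w=\iota\pi w+\alpha aw$. The middle block of this equation says that
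$(p,\iota_2)$ is left coprime. In the same way, writing $X=u\theta+vp$ and using the block row
$(-u,-v,I)$, we see that $(\pi_3,q)$ is right coprime. So both expressions in (\ref{GH}) are coprime
realizations. In particular, the columns of $\theta p^{-1}$ lie in $\mathcal{T}_H$ and generate it.
By division and cancellation they form a basis over $\cA$. They have negative degree, and
$\mathcal{T}_H$ only depends on the class of $G$. Hence this class determines $\theta p^{-1}$ up to an
invertible $z$-free right factor. The equation $(\theta p^{-1})z=\theta+(\theta p^{-1})\Delta$ then determines
$\theta$ and $\Delta$ up to (\ref{subst}). The same argument, applied to the rows of $q^{-1}\eta$ and the
left module $(\cR^{1\times m}+\cR^{1\times m}G)/\cR^{1\times m}$, determines $\eta$ and $\Gamma$.

Now fix $\Delta,\Gamma,\theta,\eta$ and a representative $G$. By (\ref{GH}) and cancellation,
$\pi_3q^{-1}$ is determined modulo regular matrices. The middle block of (\ref{pi}) gives
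$G\theta p^{-1}\equiv-\pi_3q^{-1}\tX$. By cancellation again, $q^{-1}\tX$ is determined modulo regular
matrices, and this fixes the $z$-free matrix $\tX$. Finally, the difference $\ell$ of two possible $\la$
satisfies $\theta\ell p^{-1}\equiv0\equiv p\ell p^{-1}$. So $\ell p^{-1}\equiv0$ and $\ell=0$, and
similarly for $\kappa$.

\vskip.15cm\noindent\textit{Normalization.}
If a rational Darboux matrix is normalized, its realization reads $G=I+cq^{-1}\eta$. Then
$G^{-1}=I-c\,(q+\eta c)^{-1}\eta$ is also a coprime realization, so we can take $\theta=c$ and
$p=q+\eta c$. This gives $G\theta p^{-1}=cq^{-1}$, hence $\tX=I$ in (\ref{UX}). By uniqueness, $X$ is
invertible in all minimal data for $G$. Since a regular normalized matrix equals $I$, a class contains
at most one normalized matrix. Altogether we have proved our main result.

\begin{theorem}
\label{thm:complete}
Let $\cE$ be a polynomial DGA with a division ring $\cA$, and $A$ a regular $m\times m$ matrix of
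1-forms. Theorem~\ref{thm:general} defines a bijection between
\begin{itemize}
\item[(i)] minimal solutions $(\Delta,\Gamma,\theta,\eta,X,\la,\kappa)$ of
(\ref{Riemann})--(\ref{ppot}), of all sizes $n,\tn\geq0$, up to (\ref{subst}), and
\item[(ii)] rational Darboux matrices for $A$, up to equivalence.
\end{itemize}
A class contains a normalized matrix if and only if $X$ is square and invertible. This matrix is then
the one in theorem~\ref{thm:bDT}.
\end{theorem}

In particular, any finite chain of binary Darboux transformations can be carried out in one step, with
data for the original seed.

\remark
Rectangular $X$ accounts for the transformations that cannot be normalized. For example, let $\tn=0$,
$n=m$, and let $\theta$ be invertible. Then $\pi=(\sigma(\theta)p\,\theta^{-1},-\sigma(\theta))$, $\iota_1=0$,
$\iota_2=-\sigma(\theta)^{-1}$ is a frame, and $G=\sigma(\theta)p\,\theta^{-1}$. For central $z$ this is
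$z-\theta\Delta\theta^{-1}$, the elementary Darboux transformation of \cite{DMH08}.

\subsection{Linearization for $N$-differential graded algebras}
\label{subsec:lin}
Let $z$ be central, $\delta z=0$ and $\delta=\sum_{k=0}^Nz^k\d_k$, with graded derivations $\d_k$ of
$\Omega$. The algebra $\cA$ is again arbitrary. Let $R,U,V$ be matrices over $\cA$ that are annihilated by
$\delta$, and $Q=VU^T$. Suppose that matrices $X,Y,P$ over $\cA$, with $X$ invertible, satisfy
\begin{equation}
   \sum_k(\d_kX)P^k=0 \, , \qquad \sum_k(\d_kY)P^k=0 \, , \qquad RX+QY=XP \; . \label{XY}
\end{equation}
Applying $[\delta(\cdot)]_P$ to the last equation yields $\sum_k(\d_kP)P^k=0$. Hence $\Delta=P$, $\Gamma=R$,
$\theta=U^TY$, $\eta=-V$, $\la=\kappa=0$ and $X$ are $z$-free data for the seed $A=0$. Here
$\tmu=\tnu=0$, $\nu=(\delta\theta)p^{-1}$ and $\tau=(\delta X)p^{-1}$. With $\Phi=YX^{-1}$,
theorem~\ref{thm:bDT} gives $A'=-U^T(\delta\Phi)(z-R-Q\Phi)^{-1}V$. As this is regular, it equals its
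polynomial part.

\begin{corollary}
\label{cor:lin}
If (\ref{XY}) holds and $\Phi=YX^{-1}$, then
\begin{equation}
   A'=-\sum_{k=1}^N\sum_{j=0}^{k-1}z^{k-1-j}\;U^T(\d_k\Phi)\,(R+Q\Phi)^j\,V \label{A-lin}
\end{equation}
is flat.
\end{corollary}

For $\delta=\bd-z\,\d$ we get $A'=\d\phi$ with $\phi=U^T\Phi V$, and flatness means
$\bd\,\d\phi=\d\phi\,\d\phi$. Choosing $U^T$ with block rows $I$ and $Q$, and $V=(0,I)$, the upper right block
of this equation is $\bd\,\d\Phi=\d\Phi\,Q\,\d\Phi$. This is theorem~3.1 of \cite{DMH08} for $R$ and $Q$
constant with respect to both differentials, as they are in all examples there.

\subsection{Solving the Riemann equations}
\label{subsec:Riemann}
Let $\cA=\cO$ be the ring of germs of holomorphic functions at a point $x_0$ of a complex manifold
$\mathfrak{M}$, with maximal ideal $\mathfrak{m}$. Let $z$ be central, $\Omega=\cO\otimes\bigwedge(\C^K)$ with basis
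1-forms $\xi_i$, and
\begin{equation}
   \delta f=\sum_{i=1}^KL_i(f)\,\xi_i \qquad (f\in\cR) \, , \label{vector}
\end{equation}
where the $L_i$ are vector fields on $\mathfrak{M}\times\C$, polynomial in $z$. They are in involution
since $\delta^2=0$. We call $c\in\C$ \emph{nondegenerate} if $L_1,\ldots,L_K,\pa_z$ are linearly
independent at $(x_0,c)$, and write $\cO_c$ for the ring of holomorphic germs at this point.

The module $\cN=\cR^{1\times n}/\cR^{1\times n}p$ is free of rank $n$ over $\cO$, and $z$ acts on it via
$\Delta$. The first equations of (\ref{Riemann}) and (\ref{second}),
\begin{equation}
   [\delta p-p\la]_\Delta=0 \, , \qquad [\delta\la+\la^2]_\Delta=0 \, , \label{Rsys}
\end{equation}
say precisely that $\nabla v=\delta v-v\la$ defines a flat connection on $\cN$. The substitution
(\ref{subst}) changes the basis, and $\la=0$ means that $\nabla$ annihilates the basis.
By Weierstrass division, $\cN$ is the direct sum of the modules
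$\cN_c=\cO_c^{1\times n}/\cO_c^{1\times n}p$, where $c$ runs through the eigenvalues of $\Delta(x_0)$.
Suppose that these are nondegenerate. By the Frobenius theorem, there are coordinates
$(s_1,\ldots,s_K,w)$ centred at $(x_0,c)$ such that the $\pa/\pa s_i$ span the same distribution as the
$L_i$. The coordinates $w$ are first integrals, and one of them, say $w_0$, has $\pa_zw_0\neq0$.

We claim that $\cN_c=\cO_c\otimes_{\C\{w\}}\cN_c^0$, where $\cN_c^0=\ker\nabla$. This is a case of the
relative Frobenius theorem (cf.\ \cite{Deli70}), and we recall the argument. Consider a single
variable $s$, the others being parameters, and the corresponding component $\nabla_s$. If $e$ is a
column of generators with $\nabla_se=Be$, we replace it by $Ze$, where $Z_s=-ZB$ and $Z|_{s=0}=I$. Then
$\nabla_se=0$. If $\nabla_sv=0$ and $v=s^jv'$ with $j\geq1$, then $jv=-s^{j+1}\nabla_sv'$. By Krull's
intersection theorem, such a $v$ vanishes. So if $f=\sum_js^jf_j$ is a row with $\nabla_s(fe)=0$, then
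$fe=f_0e$. If $fe=0$, repeated differentiation gives $f_je=0$ for all $j$, and by Krull's theorem
$f$ lies in the module generated by the $f_j$. Thus $e$ generates $\ker\nabla_s$ over the
$s$-independent germs, and its relations are generated by $s$-independent ones.
The other components of $\nabla$ preserve $\ker\nabla_s$, and the claim follows by induction.

Setting all $s_i=0$ shows that $\cN_c^0$ is the cokernel of $F_c(w):=p|_{s=0}$. So $\cN_c$ is the
cokernel of $F_c(w)$ over $\cO_c$, with $\nabla$ induced by $\delta$. Since $\cN_c/\mathfrak{m}\cN_c$ is
finite-dimensional, $\det F_c$ does not vanish identically on $x=x_0$. On this line $w_0$ is a local
coordinate, so $\cN_c/\mathfrak{m}\cN_c$ is spanned by the elements $w_0^je$, which $\nabla$ annihilates.
By Nakayama's lemma, $\cN$ has an $\cO$-basis in $\ker\nabla$.

Conversely, let $F_c(w)$ be any square holomorphic matrix whose determinant does not vanish
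identically on $x=x_0$. Its cokernel is finite over $\cO$ by Weierstrass division. It is free, because
$F_c$ remains injective modulo $\mathfrak{m}$. Since $\delta F_c=0$, it carries a flat connection. We obtain
a matrix version of the Kerr theorem of twistor theory \cite{Penr67}.

\begin{proposition}
\label{prop:Kerr}
Let $(\Delta,\la)$ solve (\ref{Rsys}), and let all eigenvalues $c$ of $\Delta(x_0)$ be nondegenerate.
Then $\la=0$ can be achieved by (\ref{subst}). Moreover, $\Delta$ represents multiplication by $z$ on
$\bigoplus_c\mathrm{coker}\,F_c$, where $F_c$ is a square matrix of holomorphic first integrals of the
$L_i$ near $(x_0,c)$, with $\det F_c\neq0$ as a germ on $x=x_0$. Every finite family of such matrices
determines a solution of (\ref{Rsys}).
\end{proposition}

The same holds for $(\Gamma,\kappa)$, by transposition. Data over the field of meromorphic functions are
holomorphic near a generic point. For a flat seed and nondegenerate eigenvalues,
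theorem~\ref{thm:complete} therefore describes all rational Darboux matrices there by free functions and
linear equations.

\remark
Whether $\la$ and $\kappa$ can be eliminated was discussed in \cite{CDMH16}. Nondegeneracy cannot be
dropped from the proposition. For the chiral model, $L_1=z\,\pa_u$ and $L_2=(z-1)\,\pa_v$. With $n=1$ and
$\Delta=0$, the $\xi_1$-component of $\la$ is invariant under (\ref{subst}). By (\ref{plin}) it is minus
an eigenvalue of the $\xi_1$-component of $A$, which need not vanish.

\section{Examples}
\label{sec:examples}

\subsection{Bidifferential calculus}
For $\delta=\bd-z\,\d$ and $A=\d\phi$ we have $\nu=-\d\theta$, $\tnu=-\d\eta$, $\tmu=\d\Gamma-\kappa$ and
$\tau=-\d X$. The equations (\ref{Riemann})--(\ref{ppot}) read
\begin{gather}
   \bd\Delta+[\la,\Delta]=(\d\Delta)\Delta \, , \qquad \bd\Gamma-[\kappa,\Gamma]=\Gamma\,\d\Gamma \, , \nonumber \\
   \bd\theta=A\theta+(\d\theta)\Delta+\theta\la \, , \qquad
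   \bd\eta=-\eta A+\Gamma\,\d\eta+\kappa\eta \, , \\
   \Gamma X-X\Delta=\eta\theta \, , \qquad
   \bd X=(\d X)\Delta-(\d\Gamma)X+\kappa X+X\la+(\d\eta)\theta \; . \nonumber
\end{gather}
Theorem~\ref{thm:bDT} gives $\phi'=\phi-\theta X^{-1}\eta$. This is the transformation in \cite{CDMH16},
and for $\la=\kappa=0$ that in \cite{DMH08,DMH13}. Theorem~\ref{thm:complete} adds that, over a division
ring, it produces every normalized rational Darboux matrix.

\subsection{Lax pairs of higher degree}
Let $\psi_x=\mathcal{U}\psi$, $\psi_t=\mathcal{V}\psi$ be rational in $z$, with constant scalar
denominators $a(z)$ and $b(z)$. It fits our setting with $L_1=a(z)\pa_x$, $L_2=b(z)\pa_t$ and
$A=a\,\mathcal{U}\xi_1+b\,\mathcal{V}\xi_2$. For $\la=\kappa=0$ and constant $\Delta,\Gamma$ with spectra
away from the zeros of $a$ and $b$, theorem~\ref{thm:bDT} is the GBDT of \cite{Sakh10}, section~3.
This clarifies its relation to bidifferential calculus, a question raised in \cite{DMH13}.

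An example in $2N+2$ dimensions (cf.\ \cite{Ward84}) is given by
\begin{equation}
   L_1=\sum_{k=0}^Nz^k\pa_{x_k} \, , \qquad L_2=\sum_{k=0}^Nz^k\pa_{y_k} \, , \qquad
   A=A_1\xi_1+A_2\xi_2 \, , \quad \deg A\leq N-1 \; .
\end{equation}
Then (\ref{flat}) is $L_1(A_2)-L_2(A_1)=[A_1,A_2]$, a system of $2N$ equations for $2N$ matrices.
For $N=1$ it is the self-dual Yang-Mills equation. In corollary~\ref{cor:lin}, let
$P=\mathrm{diag}(P_1,\ldots,P_n)$ be constant, with no $P_j$ an eigenvalue of $R$. Let the $j$th column
$Y_j$ of $Y$ be an arbitrary function of
\begin{equation}
   x_{k+1}-P_j\,x_k \, , \qquad y_{k+1}-P_j\,y_k \, , \qquad k=0,\ldots,N-1 \, ,
\end{equation}
and let $(P_j-R)^{-1}QY_j$ be the $j$th column of $X$. Then (\ref{XY}) holds, and (\ref{A-lin}) is an exact
solution wherever $X$ is invertible.

\subsection{Self-dual Yang-Mills fields on a curved background}
On a complex four-manifold with a half-flat conformal structure, one of the two families of totally null
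planes is integrable. In a null frame $e_{ij}$, these planes lift to the span of
\begin{equation}
   L_i=e_{i0}+z\,e_{i1}+f_i(z)\,\pa_z \, , \qquad i=1,2 \, ,
\end{equation}
with cubic polynomials $f_i$, and $[L_1,L_2]=c_1L_1+c_2L_2$ with $c_i$ polynomial in $z$
(see \cite{MW96}). With (\ref{vector}) and $\delta\xi_i=-c_i\,\xi_1\xi_2$ we obtain a polynomial DGA,
where $N=1$ and $\deg\delta z\leq3$. For $A=\sum_i(A_{i0}+zA_{i1})\xi_i$, (\ref{flat}) states that the
gauge field with components $A_{ij}$ is flat on these planes. This is the self-dual Yang-Mills
equation on the given background. By (\ref{degree}), $A'$ is again linear in $z$, so it is another solution.

For diagonal $\Delta,\Gamma$ and $\la=\kappa=0$, the columns $\theta_j$ of $\theta$ and the entries
$\Delta_j$ have to satisfy
\begin{equation}
   (e_{i0}+\Delta_je_{i1})\,\Delta_j=f_i(\Delta_j) \, , \qquad
   (e_{i0}+\Delta_je_{i1})\,\theta_j=(A_{i0}+\Delta_jA_{i1})\,\theta_j \; .
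\end{equation}
The entries $\Gamma_l$ obey the first equation too, and the rows $\eta_l$ the adjoint of the second.
If $\Gamma_l\neq\Delta_j$ for all $l,j$, then $X_{lj}=\eta_l\theta_j/(\Gamma_l-\Delta_j)$.

Any rational Darboux matrix between two such fields is finite and invertible at a generic constant
value of $z$. A constant change of the null frame moves this value to infinity, and an ordinary gauge
transformation then normalizes the matrix. Here all $c\in\C$ are nondegenerate. Up to these changes,
every such Darboux matrix is therefore given near a generic point by theorem~\ref{thm:bDT}, with
$\la=\kappa=0$ and $\Delta,\Gamma$ as in proposition~\ref{prop:Kerr}.

\subsection{Equations of KP and Toda type}
Let $\cA$ be a field of meromorphic functions of $x,t_1,\ldots,t_K$. We take $z=\pa_x$, so that
$\sigma=\mathrm{id}$ and $D=\pa_x$, and $\delta=\sum_i\xi_i\pa_{t_i}$. The components of $A$ are matrix
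differential operators of any order. For $\Delta=\Gamma=0$ and $\la=\kappa=0$, (\ref{plin}) is the Lax
system together with its formal adjoint, and
\begin{equation}
   X_x=-\eta\,\theta \, , \qquad G=I+\theta X^{-1}\pa_x^{-1}\eta \; . \label{KP}
\end{equation}
This is the classical binary Darboux transformation \cite{MS91,OS93}.

Now let $A$ be flat and consider any minimal data. Near a generic point, a solution of $T_x=\Delta T$
in (\ref{subst}) achieves $\Delta=0$. Then (\ref{Riemann}) and (\ref{second}) give $\la_x=0$ and
$\delta\la+\la^2=0$, so an $x$-independent $T$ removes $\la$. The same applies to $\Gamma$ and $\kappa$.
Hence every normalized rational pseudo-differential operator that transforms $A$ into differential
operators is locally of the form (\ref{KP}).

Lattice equations of Toda type are included by taking for $z$ a shift operator, for $\sigma$ the
corresponding shift of functions, and $D=0$.

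\subsection{Lax systems on algebraic curves}
Consider a Lax system on a vector bundle over a smooth projective curve of any genus, as in
\cite{Kric02}. Let $z$ be a non-constant meromorphic function on the curve whose poles include the fixed poles of the
system. The ring of functions regular away from the poles of $z$ is generated by $z$ and finitely many
$y_j$. Over the field $\cA$ of meromorphic functions of the independent variables, the sections of the bundle on
this affine curve form a free $\cA[z]$-module. The $y_j$ act on it by commuting matrices
$B_j=\sum_kB_{jk}z^k$, which satisfy the equations of the curve. The Lax system becomes a flat polynomial
matrix $A_0$ with $\delta B_j=[A_0,B_j]$.

We adjoin anticommuting 1-forms $\epsilon_j$ with $\delta\epsilon_j=0$. Then these conditions, together with
$[B_i,B_j]=0$, are equivalent to flatness of $A=A_0+\sum_jB_j\epsilon_j$. A Darboux matrix for $A$
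gives polynomial matrices $B_j'=GB_jG^{-1}$, which satisfy the same equations of the curve. It is thus
a birational map between two bundles that intertwines the Lax systems, and every such map is of this kind.
Theorem~\ref{thm:complete} classifies them.

Let $-\Delta_j$ and $\Gamma_j$ be the $\epsilon_j$-components of $\la$ and $\kappa$. The
$\epsilon_j$-components of (\ref{Riemann})--(\ref{ppot}) are $[\Delta,\Delta_j]=0$, $[\Gamma,\Gamma_j]=0$ and
\begin{gather}
   \sum_kB_{jk}\,\theta\,\Delta^k=\theta\,\Delta_j \, , \qquad
   \sum_k\Gamma^k\eta\,B_{jk}=\Gamma_j\,\eta \, , \nonumber \\
   \Gamma_jX-X\Delta_j=\sum_k\sum_{a+b=k-1}\Gamma^a\,\eta\,B_{jk}\,\theta\,\Delta^b \; .
\end{gather}
Relations of this type are known from the theory of operator vessels \cite{LKMV95}.
For diagonal data, the entries of $(\Delta,\Delta_j)$ are points of the curve, and the columns of $\theta$
are vectors in the fibres over them. The new Lax system and the new bundle are then both given by
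(\ref{A-bDT}). No theta functions are needed, and the size of $X$ is the number of these points,
whatever the degree of the function $z$.

\section{Final remarks}
\label{sec:final}
The universal binary Darboux transformation rests on the Leibniz rule and on the relation
$\beta\alpha=0$. The spectral variable serves to produce frames, to control degrees, and to make
realizations finite-dimensional. It is therefore not necessary to find a bidifferential calculus for a
given Lax system before applying the method.

Completeness refers to rational Darboux matrices. It does not concern non-rational dressings or
transformations of the independent variables. If $\cA$ is not a division ring,
theorem~\ref{thm:converse} still applies, but the existence of coprime realizations is then a
hypothesis. Reductions, for example to a Lie subalgebra, impose further conditions on the data, which
we have not worked out. On a curve of positive genus the transformation in general changes the bundle.
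Returning to a prescribed bundle, as the spin form of the Landau-Lifshitz equation requires, is an
additional step.

\end{document}
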